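\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{ulthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{ulrem}{Remark}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\SL}{SL}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\Hc}{\mathsf{H}_{\bc}}
\newcommand{\rHc}{\overline{\mathsf{H}}_{\bc}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\title[Palindromicity for restricted rational Cherednik algebras]{Palindromicity of Simple Modules \\ for Restricted Rational Cherednik Algebras}
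\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thiel asked whether the simple modules of a restricted rational Cherednik algebra at a generic parameter always have palindromic Poincar\'e series. We show that they do not, and we determine the finite Coxeter groups for which they do: among the irreducible ones, the exceptions are exactly the Weyl groups of type $D_n$ with $n\geq 10$. For the groups $G(\ell,p,n)$ with $n\geq 10$, palindromicity holds if and only if $p=1$.
\end{abstract}

\maketitle

\section*{Introduction}

In 2002, Etingof and Ginzburg \cite{EG} attached to a complex reflection group $W$ and a parameter $\bc$ the \textit{rational Cherednik algebra} $\Hc(W)$ at $t=0$. Gordon \cite{Gor} studied its finite-dimensional graded quotient $\rHc(W)$, the \textit{restricted} rational Cherednik algebra. He showed that it has one simple module $L(\lambda)$ for each irreducible character $\lambda$ of $W$. This module is graded, so it has a \textit{Poincar\'e series}
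\[
P_\lambda(q)=\sum_{i\geq 0}\dim L(\lambda)_i\cdot q^i\;.
\]
We call it \textit{palindromic} if its list of coefficients reads the same in both directions.

When $L(\lambda)$ lies over a smooth point of the Calogero--Moser space, Gordon obtained its graded character by dividing that of a standard module by a fake degree. For the wreath products $G(\ell,1,n)$ at a generic parameter this applies to every $\lambda$. The characters are then specialized Macdonald or wreath Macdonald polynomials \cite{Gor,MT}, and $P_\lambda(q)$ is a product over hooks, which is visibly palindromic. For almost all other groups, however, the Calogero--Moser space is singular at every parameter \cite{Bel09}.

Thiel \cite{Champ} computed the simple modules for many exceptional groups by machine. He found non-palindromic series at special parameters. At generic parameters every series he computed was palindromic, and he asked whether this is always so (see also the survey \cite{Survey}). To our knowledge the question has remained open. Our main result (Theorem \ref{thm:main}) answers it.

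\begin{ulthm}
Let $\bc$ be a generic parameter.
\begin{enumerate}[label=(\roman*)]
\item Let $W$ be an irreducible finite Coxeter group. Then all $P_\lambda(q)$ are palindromic if and only if $W$ is not of type $D_n$ with $n\geq 10$.
\item Let $W=G(\ell,p,n)$ with $n\geq 10$. Then all $P_\lambda(q)$ are palindromic if and only if $p=1$. If $p\geq 3$, a non-palindromic series exists for every $n\geq 7$.
\end{enumerate}
\end{ulthm}

For example, in type $D_{10}$ the simple module for the bipartition $((4,3),(1,1,1))$ has Poincar\'e series
\[
210\,(8+38q+84q^2+114q^3+104q^4+65q^5+26q^6+5q^7)\;.
\]
The Weyl group has more than $10^9$ elements, which puts it far outside the range of the computations above.

The counterexamples are explicit modules whose bases are indexed by the alcoves in a polytope. For the positive statements we use a duality that reverses gradings and follow it along the symplectic leaves of the Calogero--Moser space. This settles everything except certain two-element families in types $H_4$ and $E_8$, where we solve for the Poincar\'e series in terms of fake degrees.

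The theorem does not list all complex reflection groups with the palindromic property. We do not treat the non-real exceptional groups, nor the non-real groups $G(\ell,p,n)$ with $p>1$ of rank below the bounds in (ii).

\begin{ulrem}
The method of constructing the modules is not new. It rests on the commutative subalgebra of Dunkl and Opdam \cite{DO} and the intertwining operators of Griffeth \cite{Gri}. The relations we verify, and the picture of points on a circle, are versions at $t=0$ of those of Webster \cite{Web}. Our admissibility condition is a cyclic form of the homogeneity condition of Kleshchev and Ram \cite{KR}; compare the periodic tableaux of Suzuki and Vazirani \cite{SV}. The closest earlier modules for $\rHc(W)$ are those concentrated in a single degree, studied by Ciubotaru \cite{Ciu} and by Bellamy and Thiel \cite{BT}. The automorphisms of $\Hc(W)$ used in Section \ref{sec:duality} are standard; see Bonnaf\'e and Rouquier \cite{BR}.
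\end{ulrem}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Tableaux on a circle}

This section contains the combinatorics behind the counterexamples. We fix positive integers $p$ and $d$ with $\ell:=pd\geq 2$.

\subsection{Partitions and Young's orthogonal form}

Let $f^\nu$ be the number of standard tableaux of shape $\nu$. The hook length formula gives $f^{(3,3)}=5$ and
\begin{equation}\label{eq:hooks}
\begin{gathered}
f^{(n-6,3)}=\binom{n-3}{3}\frac{n-8}{n-5}\;,\qquad
f^{(2,2,1^{k})}=\frac{(k+4)(k+1)}{2}\;,\\
f^{(3,3,1^{k})}=\frac{(k+6)(k+5)(k+2)(k+1)}{12}\;.
\end{gathered}
\end{equation}

Suppose that \textit{boxes} $b$ carry a \textit{content} $\ct(b)\in\Z$ and a \textit{colour} in $\Z/\ell\Z$. We put $\rho(b,b')=0$ if the colours of $b$ and $b'$ differ, and
\[
\rho(b,b')=\frac{1}{\ct(b')-\ct(b)}
\]
if their colours agree and their contents differ. On vectors $e_A$ indexed by orderings $A=(b_1,b_2,\ldots)$ of boxes we consider the operators
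\begin{equation}\label{eq:young}
s_ie_A=\rho\, e_A+\sqrt{1-\rho^2}\;e_{s_iA}\;,\qquad \rho=\rho(b_i,b_{i+1})\;,
\end{equation}
where $s_iA$ has $b_i$ and $b_{i+1}$ exchanged. The next lemma is Young's orthogonal form.

\begin{lem}\label{lem:young}
Take three boxes, no two of which agree in both colour and content. On the span of their six orderings we have $s_1^2=s_2^2=1$ and $s_1s_2s_1=s_2s_1s_2$.
\end{lem}

\begin{proof}
The first claim follows from $\rho(b',b)=-\rho(b,b')$. For the second put $\alpha=\rho(b_1,b_2)$, $\beta=\rho(b_2,b_3)$ and $\gamma=\rho(b_1,b_3)$. Applying both sides to $e_{(b_1,b_2,b_3)}$ and comparing coefficients, we need
\[
\alpha^2(\beta-\gamma)=\beta^2(\alpha-\gamma)\;,\qquad \alpha(\beta-\gamma)=\beta\gamma\;,\qquad \beta(\alpha-\gamma)=\alpha\gamma\;.
\]
These follow from $\alpha\beta=\gamma(\alpha+\beta)$, which holds for every distribution of colours.
\end{proof}

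\subsection{Chambers and alcoves}

Let $B$ be a set of $n\geq 3$ boxes with contents. We think of $\pi\in\R^B$ as placing the boxes on the circle $\R/\ell\Z$. A \textit{wall} is a hyperplane in $\R^B$ of one of the following two kinds:
\begin{align*}
\pi(b)-\pi(b')&=k\;, &&\text{where } k\in\ell\Z \text{ and } |\ct(b)-\ct(b')|=1\;,\\
\pi(b)&=k\;, &&\text{where } k\in d\Z \text{ and } \ct(b)=0\;.
\end{align*}
A \textit{chamber} is a connected component of the complement of the walls. The \textit{obstacles} for the content $j$ are the boxes of content $j\pm1$ and, if $j=0$, also the $p$ points of $d\Z/\ell\Z$.

\begin{defn}
A chamber $\cO$ is \textit{admissible} if it is bounded and the following holds for all $\pi\in\cO$. Any two boxes of the same content $j$ lie at different points of the circle, and each of the two open arcs between them contains at least two obstacles for $j$.
\end{defn}

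An \textit{alcove} is a connected component of the complement of all hyperplanes $\pi(b)=k$ and $\pi(b)-\pi(b')=k$ with $k\in\Z$. An alcove $A$ is determined by the integer parts $m(b)=\lfloor\pi(b)\rfloor$ together with the ordering $(b_1,\ldots,b_n)$ of $B$ by increasing fractional part. In $A$, we give the box $b_i$ the colour $\beta_i=m(b_i) \bmod \ell$, and we put $\deg A=\sum_b m(b)$.

An alcove has $n+1$ neighbours:
\begin{itemize}
\item $s_iA$, for $1\leq i<n$, in which $b_i$ and $b_{i+1}$ are exchanged;
\item $A^+$, with ordering $(b_n,b_1,\ldots,b_{n-1})$ and $m(b_n)$ raised by one;
\item $A^-$, with ordering $(b_2,\ldots,b_n,b_1)$ and $m(b_1)$ lowered by one.
\end{itemize}
Since a chamber is convex, any two of its alcoves are joined by a chain of neighbours inside it.

\begin{lem}\label{lem:alcoves}
Let $A$ be an alcove in an admissible chamber $\cO$.
\begin{enumerate}[label=(\roman*)]
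\item If $i<j$ and $b_i,b_j$ agree in colour and content, then $j-i\geq 3$.
\item If $\beta_1=\beta_n+1$, then $\ct(b_1)\neq\ct(b_n)$.
\item The sequence $(\ct(b_i),\beta_i)_{1\leq i\leq n}$ determines $A$ among the alcoves in $\cO$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The arc from $b_i$ up to $b_j$ contains no integer point, so it contains two boxes. Their fractional parts lie between those of $b_i$ and $b_j$.

(ii) The arc from $b_n$ up to $b_1$ contains no box and only one integer point, hence at most one obstacle.

(iii) Let $A'\subseteq\cO$, with data $m'$ and $(b'_i)$, give the same sequence. Define an affine map $g$ by
\[
(g\pi)(b_i')=\pi(b_i)+m'(b_i')-m(b_i)\;.
\]
It permutes boxes of equal content and translates by multiples of $\ell$, so it permutes the walls. It maps $A$ to $A'$ and therefore $\cO$ to itself. Hence it fixes the barycentre $\pi_0\in\cO$, and $\pi_0(b_i')\equiv\pi_0(b_i)$ modulo $\ell$. Admissibility forces $b_i'=b_i$ for all $i$, and then $m'=m$.
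\end{proof}

\subsection{Two series of chambers}

We use boxes $o_i$ of content $0$, boxes $u_i$ of content $1$, boxes $v_i$ of content $-1$, and boxes $r_j$ of content $j$ for $|j|\geq2$. We write $b$ in place of $\pi(b)$. Both series contain seven boxes subject to
\begin{equation}\label{eq:common}
\begin{gathered}
0<o_1<u_1<o_2<d<o_3<2d\;,\\
o_1<v_1<o_2<u_2<o_3\;,\qquad u_1<r_2<u_2\;.
\end{gathered}
\end{equation}

For $p\geq2$ and $n\geq 9$, define $\cO_n$ by adding boxes $v_2,r_{-2},r_3,\ldots,r_{n-7}$ subject to
\[
o_3<v_2<o_1+\ell\;,\qquad v_2<r_{-2}<v_1+\ell\;,\qquad r_j<r_{j+1}<r_j+\ell\quad(2\leq j\leq n-8)\;.
\]
For $p\geq 3$ and $n\geq 7$, define $\cO_n'$ by adding instead boxes $r_{-2},\ldots,r_{-(n-6)}$ subject to
\[
r_{-j}<r_{-j-1}<r_{-j}+\ell\quad(1\leq j\leq n-7)\;,\qquad\text{where } r_{-1}:=v_1\;.
\]

\begin{prop}\label{prop:chambers}
The sets $\cO_n$ and $\cO_n'$ are admissible chambers. The number of alcoves of least degree, divided by the number of alcoves of greatest degree, equals
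\[
\frac{4(n-8)}{n-5}\ \text{ for } \cO_n\;,\qquad\qquad \frac{n-5}{n-3}\ \text{ for } \cO_n'\;.
\]
\end{prop}

\begin{proof}
Both sets are non-empty, convex and bounded, and every defining inequality comes from a wall. For each pair of consecutive contents, the inequalities place the boxes strictly in order within a single period, for instance $o_1<u_1<o_2<u_2<o_3<o_1+\ell$. They also keep the $o_i$ away from $d\Z$. So the sets meet no wall and are chambers.

For admissibility we list obstacles between consecutive boxes of equal content:
\[
\begin{array}{l|l|l}
\text{arc} & \cO_n & \cO_n'\\ \hline
(o_1,o_2) & u_1,\ v_1 & u_1,\ v_1\\
(o_2,o_3) & u_2,\ d & u_2,\ d\\
(o_3,o_1+\ell) & v_2,\ \ell & 2d,\ \ell\\
(u_1,u_2) & o_2,\ r_2 & o_2,\ r_2\\
(u_2,u_1+\ell) & o_3,\ o_1+\ell & o_3,\ o_1+\ell\\
(v_1,v_2) & o_2,\ o_3 & \\
(v_2,v_1+\ell) & r_{-2},\ o_1+\ell &
\end{array}
\]
All other contents occur at most once.

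In $\cO_n$ we have $m(b)\geq d$ for $b=o_3,v_2,r_{-2}$ and $m(b)\geq0$ for all other boxes. Suppose equality holds throughout. Then the defining inequalities say precisely that the fractional parts increase along $o_3,v_2,r_{-2}$ and along the rows and columns of
\[
\begin{matrix} o_1&u_1&r_2&r_3&\cdots&r_{n-7}\\ v_1&o_2&u_2\end{matrix}
\]
So there are
\[
\binom n3f^{(n-6,3)}=20\binom n6\frac{n-8}{n-5}
\]
alcoves of least degree.

In the other direction, $m(b)$ is at most $d-1$ for $o_1,u_1,v_1,o_2$, at most $\ell+d-1$ for $v_2,r_{-2}$, and at most $2d-1$ for $o_3,u_2$. Moreover $m(r_j)\leq 2d-1+(j-2)\ell$ for $j\geq 2$. When equality holds throughout, the conditions are that the fractional parts increase along $r_{n-7},\ldots,r_2,u_2,o_3$ and along the rows and columns of
\[
\begin{matrix} v_2&o_1&u_1\\ r_{-2}&v_1&o_2\end{matrix}
\]
So there are $5\binom n6$ alcoves of greatest degree.

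In $\cO_n'$ the least degree is attained when $m(o_3)=d$ and all other $m(b)$ vanish. The boxes other than $o_3$ then form a standard tableau with rows $(o_1,u_1,r_2)$ and $(v_1,o_2,u_2)$ and with the column $r_{-2},r_{-3},\ldots$ below $v_1$. This gives $n f^{(3,3,1^{n-7})}$ alcoves.

The greatest degree is attained when $m(b)=2d-1$ for $r_2,u_2,o_3$, when $m(b)=d-1$ for $o_1,u_1,o_2$, and when $m(r_{-j})=d-1+(j-1)\ell$ for $j\geq1$. The fractional parts then increase along $r_2,u_2,o_3$. They decrease along the rows and columns of the diagram with rows $(o_2,u_1)$ and $(v_1,o_1)$ and the column $r_{-2},r_{-3},\ldots$ below $v_1$. This gives $\binom n3f^{(2,2,1^{n-7})}$ alcoves. The ratio follows from \eqref{eq:hooks}.
\end{proof}

\section{Restricted rational Cherednik algebras}

Here we fix notation and state the published results on which the proofs depend.

\subsection{Reflection groups and fake degrees}\label{sec:fake}

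Let $W$ be a complex reflection group on $\h$, with set of reflections $\mathcal S$ and coinvariant algebra $\C[\h]_W$. Write $P_W(q)$ for the Poincar\'e series of $\C[\h]_W$. The \textit{fake degree} $f_\lambda(q)$ is the graded multiplicity of $\lambda\in\Irr(W)$ in $\C[\h]_W$, and $b_\lambda$ is its lowest exponent.

Now let $W$ be an irreducible Coxeter group. Put $N=|\mathcal S|$ and
\[
\omega(\lambda)=\sum_{s\in\mathcal S}\frac{\lambda(s)}{\lambda(1)}\;.
\]
All characters of $W$ are real, and $f_{\lambda\otimes\sgn}(q)=q^Nf_\lambda(q^{-1})$. By \cite{BL,AL,Opd} there is an involution $\iota$ of $\Irr(W)$, preserving degrees and $\omega$, such that
\begin{equation}\label{eq:iota}
f_{\iota\lambda}(q)=q^{N-\omega(\lambda)}f_\lambda(q^{-1})\;.
\end{equation}
We need the following facts from these papers and from the character tables in \cite{GP}.
\begin{enumerate}[label=(T\arabic*)]
\item In types $H_3$ and $E_7$, the involution $\iota$ moves exactly two characters, of degree $4$ and $512$ respectively.
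\item In types $H_4$ and $E_8$, it moves exactly four characters, of degree $16$ and $4096$ respectively. They form two orbits, on which $\omega$ equals $15$ and $-15$.
\item In types $I_2(5)$, $D_4$ and $E_6$, every $\lambda$ with $\omega(\lambda)=0$ satisfies $\lambda\otimes\sgn=\lambda$.
\end{enumerate}
If $-1\in W$, all exponents of $f_\lambda$ have the same parity. In that case \eqref{eq:iota} shows that
\begin{equation}\label{eq:parity}
\iota\lambda=\lambda\quad\Longrightarrow\quad\omega(\lambda)\equiv N \pmod 2\;.
\end{equation}
This applies to $H_3$, $E_7$, $H_4$ and $E_8$, where $N=15$, $63$, $60$ and $120$.

\subsection{The algebras and their simple modules}

Let $\bc:\mathcal S\to\C$ be invariant under conjugation. Choose a root $\alpha_s\in\h^*$ and a coroot $\alpha_s^\vee\in\h$ for each $s\in\mathcal S$. The algebra $\Hc=\Hc(W)$ is the quotient of $T(\h\oplus\h^*)\rtimes W$ by the relations
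\begin{equation}\label{eq:H}
[x,x']=[y,y']=0\;,\qquad [y,x]=\sum_{s\in\mathcal S}\bc(s)\frac{\alpha_s(y)\,x(\alpha_s^\vee)}{\alpha_s(\alpha_s^\vee)}\,s
\end{equation}
for $x,x'\in\h^*$ and $y,y'\in\h$. It is graded with $\h^*$, $W$ and $\h$ in degrees $1$, $0$ and $-1$. Rescaling $\bc$ by a non-zero number does not change the graded algebra.

The centre $Z_{\bc}$ of $\Hc$ contains $\C[\h]^W$ and $\C[\h^*]^W$. By \cite[Sec.~3]{EG}, it has two further properties:
\begin{itemize}
\item For the filtration with $\h\oplus\h^*$ in degree one, $\operatorname{gr}Z_{\bc}=\C[\h\oplus\h^*]^W$.
\item If $e_W$ is the trivial idempotent of $\C W$, then $z\mapsto ze_W$ is an isomorphism $Z_{\bc}\to e_W\Hc e_W$.
\end{itemize}

The restricted algebra $\rHc$ is the quotient of $\Hc$ by the invariants in $\C[\h]^W$ and $\C[\h^*]^W$ without constant term. By \cite{Gor}, it has a standard module $M(\lambda)$ for each $\lambda\in\Irr(W)$, which equals $\C[\h]_W\otimes\lambda$ as a graded $W$-module. Its head $L(\lambda)$ is simple, with $L(\lambda)_0=\lambda$. The $L(\lambda)$ are pairwise non-isomorphic and exhaust the simple modules, and their shifts exhaust the graded simple modules.

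\subsection{Families and leaves}\label{sec:leaves}

Every simple $\Hc$-module is finite-dimensional and lies over a point of the \textit{Calogero--Moser space} $X_{\bc}=\operatorname{Spec}Z_{\bc}$. The characters $\lambda$ for which $L(\lambda)$ lies over a given point form a \textit{family}. All composition factors of $M(\lambda)$ belong to the family of $\lambda$.

Suppose $W$ is a Coxeter group with one class of reflections and $\bc\neq0$. Then the central Euler element acts on $L(\lambda)$ by a fixed non-zero multiple of $\omega(\lambda)$. So $\omega$ is constant on families; see \cite{BR}.

The variety $X_{\bc}$ is Poisson and has finitely many symplectic leaves, which are smooth, connected and locally closed. Along a leaf, the algebras $\Hc/\mathfrak m_\chi\Hc$ attached to its points $\chi$ are all isomorphic \cite{BG}. A family is \textit{cuspidal} if its point is a leaf. There are no cuspidal families in type $A$ for $\bc\neq0$, nor in type $B$ for $\bc$ outside finitely many hyperplanes, because $X_{\bc}$ is then smooth \cite{EG}. In type $D_n$, with $n\geq4$ and $\bc\neq0$, there is a cuspidal family only if $n$ is a square \cite{BT}.

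We will use Bellamy's reduction to the cuspidal case, in the form given by its proof. That proof applies the isomorphism of Bezrukavnikov and Etingof \cite{BE} at $t=0$. For $b\in\h$ with stabilizer $W_b$, the Cherednik algebra of $W_b$ acting on all of $\h$ is $R_b\otimes\Hc(W_b)$. Here $R_b$ is the polynomial ring on the $W_b$-fixed vectors of $\h\oplus\h^*$.

\begin{thm}[Bellamy \cite{Bel11}]\label{thm:bellamy}
Let $Y$ be a leaf of $X_{\bc}$. There are $b\in\h$ with $\dim Y=2\dim\h^{W_b}$, a point $\chi\in Y$, a character $\xi$ of $R_b$ and a cuspidal family $\cF$ of $W_b$ with the following property.

For a simple module $L$ over $\chi$, let $e$ be the projection onto the generalized $b$-eigenspace of $\C[\h]$. Then $eL$ is a module for $R_b\otimes\Hc(W_b)$, in which $W_b$ and $\h^*$ act by restriction and $y\in\h$ acts by $eye+g_y$. Here $g_y$ is a power series on $\h$ at $b$ that does not depend on $L$. The assignment $L\mapsto eL$ is a bijection from the simple modules over $\chi$ to the modules $\xi\otimes L(\mu)$ with $\mu\in\cF$.
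\end{thm}

\subsection{Generic parameters}

On a non-empty Zariski open set of parameters, the series $P_\lambda(q)$ do not depend on $\bc$ \cite[Sec.~3]{Survey}. These are the \textit{generic} parameters. To prove or disprove palindromicity for them, we may therefore discard finitely many hyperplanes. If $W$ has one class of reflections, every $\bc\neq 0$ is generic.

For $W=G(\ell,1,n)$ and generic $\bc$, the standard module $M(\lambda)$ has $L(\lambda)$ as its only composition factor, with graded multiplicity a shifted fake degree. The resulting character formula, due to Gordon \cite{Gor} for $\ell=1$ and to Mathi\"a and Thiel \cite{MT} in general, gives
\begin{equation}\label{eq:wreath}
P_\lambda(q)=\dim\lambda\cdot\prod_{u}\frac{1-q^{\ell h(u)}}{1-q}\;.
\end{equation}
The product runs over the boxes $u$ of the multipartition $\lambda$, and $h(u)$ is the hook length.

\section{Palindromicity}

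We first construct the counterexamples, then treat the remaining Coxeter groups, and finally combine the two parts in Theorem \ref{thm:main}.

\subsection{Modules attached to chambers}

Let $n\geq3$ and let $\zeta$ be a primitive $\ell$-th root of unity. The group $G(\ell,1,n)$ is generated by the transpositions $s_{ij}$ and by the elements $\gamma_i$ that multiply the $i$-th basis vector $y_i\in\h$ by $\zeta$. We write $s_i=s_{i,i+1}$ and let $(x_i)$ be the dual basis.

A vector has \textit{colours} $(\beta_1,\ldots,\beta_n)\in(\Z/\ell\Z)^n$ if each $\gamma_i$ acts on it by $\zeta^{-\beta_i}$. So $x_i$ raises $\beta_i$ by one and $y_i$ lowers it by one. We regard functions of the colours as elements of the group algebra. In particular, $\one_E$ denotes the projection onto the colours that satisfy a condition $E$.

The reflections of $G(\ell,p,n)$ are the $\gamma_i^ks_{ij}\gamma_i^{-k}$, which form one class, and the $\gamma_i^k\neq1$ with $p\mid k$. Let $\bc$ be a parameter for $G(\ell,p,n)$ that is non-zero on the first class. We rescale this value to $2/\ell$ and extend $\bc$ by zero to $G(\ell,1,n)$. Summing over $k$ turns the last relation of \eqref{eq:H} into
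\begin{align}
[y_i,x_j]&=-s_{ij}\one_{\beta_i=\beta_j+1}\qquad(i\neq j)\;,\label{eq:rel1}\\
[y_i,x_i]&=\sum_{j\neq i}s_{ij}\one_{\beta_i=\beta_j}+\kappa_{\beta_i}-\kappa_{\beta_i+1}\;.\label{eq:rel2}
\end{align}
The numbers $\kappa_\beta$ have period $d$ in $\beta$, satisfy $\kappa_0=0$, and serve as coordinates for the remaining values of $\bc$. We assume that
\begin{equation}\label{eq:generic}
\kappa_\beta\notin\{-n,\ldots,n\}\qquad\text{for }\beta\notin d\Z\;.
\end{equation}
This discards finitely many hyperplanes.

\begin{prop}\label{prop:module}
Let $\cO$ be an admissible chamber for $n$ boxes whose contents lie in $\{-n,\ldots,n\}$. There is a simple graded $\Hc(G(\ell,1,n))$-module $M_\cO$ with a basis $(e_A)$ indexed by the alcoves $A\subseteq\cO$, where $e_A$ has degree $\deg A$.
\end{prop}

\begin{proof}
\textit{Step 1: the operators.} Give $e_A$ the colours $(\beta_1,\ldots,\beta_n)$ of $A$, and let $s_i$ act by \eqref{eq:young}. This is defined by Lemma \ref{lem:alcoves}(i). The alcove $s_iA$ lies outside $\cO$ exactly when $\rho=\pm1$, that is, exactly when its coefficient vanishes. By Lemmas \ref{lem:young} and \ref{lem:alcoves}(i), the $s_i$ satisfy the Coxeter relations. They permute the colours, so we have an action of $G(\ell,1,n)$.

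For an alcove $A\subseteq\cO$ put
\[
f=\ct(b_1)-\kappa_{\beta_1}\;,\qquad f'=\ct(b_n)-\kappa_{\beta_n+1}\;.
\]
By \eqref{eq:generic}, the alcove $A^-$ lies outside $\cO$ exactly when $f=0$, and $A^+$ lies outside $\cO$ exactly when $f'=0$. Define
\[
z_ie_A=\ct(b_i)e_A\;,\qquad \Psi e_A=f\,e_{A^-}\;,\qquad
\Phi e_A=\begin{cases}e_{A^+}&\text{if }f'\neq0\;,\\0&\text{if }f'=0\;.\end{cases}
\]

\textit{Step 2: their relations.} We claim that
\begin{gather}
z_{i+1}=s_iz_is_i+s_i\one_{\beta_i=\beta_{i+1}}\;,\qquad \Phi\Psi=z_1-\kappa_{\beta_1}\;,\qquad \Psi\Phi=z_n-\kappa_{\beta_n+1}\;,\label{eq:R0}\\
\Phi s_i=s_{i+1}\Phi\;,\qquad s_i\Psi=\Psi s_{i+1}\qquad(1\leq i\leq n-2)\;,\label{eq:R1}\\
\Phi^2s_{n-1}=s_1\Phi^2\;,\qquad s_{n-1}\Psi^2=\Psi^2s_1\;,\label{eq:R2}\\
\Psi s_1\Phi-\Phi s_{n-1}\Psi=-\one_{\beta_1=\beta_n+1}\;.\label{eq:R3}
\end{gather}
Relations \eqref{eq:R0} and \eqref{eq:R1} are immediate from the definitions.

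For \eqref{eq:R2}, observe that $\Phi^2$ and $\Psi^2$ move two boxes and preserve their order. They shift both colours by the same amount, and their coefficients are symmetric in the two boxes.

For \eqref{eq:R3}, let $A^\circ$ be the alcove with ordering $(b_n,b_2,\ldots,b_{n-1},b_1)$, with $m(b_n)$ raised and $m(b_1)$ lowered by one. Put $\rho=0$ if $\beta_1\neq\beta_n+1$. Otherwise $f-f'=\ct(b_1)-\ct(b_n)$, which is non-zero by Lemma \ref{lem:alcoves}(ii), and we put $\rho=1/(f-f')$. Then
\[
\Psi s_1\Phi\, e_A=\rho f'e_A+\theta\, e_{A^\circ}\;,\qquad \Phi s_{n-1}\Psi\, e_A=\rho f\,e_A+\theta\, e_{A^\circ}\;,
\]
where $\theta=f\sqrt{1-\rho^2}$ if $f'\neq0$ and $\theta=0$ if $f'=0$. Subtracting gives \eqref{eq:R3}.

\textit{Step 3: the action of $\Hc$.} Put
\[
C=s_{n-1}\cdots s_1\;,\qquad C'=s_{n-1}\cdots s_2\;,\qquad C''=s_{n-2}\cdots s_1\;,
\]
so that $C=C's_1$. By \eqref{eq:R1} we have $C'\Phi=\Phi C''$ and $\Psi C'=C''\Psi$. Let
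\[
x_1=\Phi C\;,\qquad y_1=C^{-1}\Psi\;.
\]
These operators have degrees $1$ and $-1$. They change $\beta_1$ by $1$ and $-1$, and they preserve the other colours. They commute with $s_i$ for $i\geq2$, by \eqref{eq:R1} and $Cs_i=s_{i-1}C$.

We can therefore define $x_i$ and $y_i$ by conjugating with permutations, and these transform correctly under the group. It remains to check the commutation relations for the indices $1$ and $2$.

The permutation $D=C''C$ satisfies $Ds_1=s_{n-1}D$, and
\[
x_1s_1x_1=\Phi^2D\;,\qquad y_1s_1y_1=D^{-1}\Psi^2\;.
\]
By \eqref{eq:R2} both operators commute with $s_1$. This says that $[x_1,x_2]=[y_1,y_2]=0$.

Induction on the first relation of \eqref{eq:R0} gives
\[
z_n=Cz_1C^{-1}+\sum_{j<n}s_{jn}\one_{\beta_j=\beta_n}\;.
\]
Hence
\[
y_1x_1=C^{-1}\Psi\Phi C=z_1+\sum_{j>1}s_{1j}\one_{\beta_1=\beta_j}-\kappa_{\beta_1+1}\;,\qquad x_1y_1=z_1-\kappa_{\beta_1}\;,
\]
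which proves \eqref{eq:rel2}.

Finally, $Cs_1C^{-1}=s_{1n}=(C'')^{-1}s_{n-1}C''$, so
\[
y_1x_2=C^{-1}\Psi s_1\Phi\, C'\;,\qquad x_2y_1=s_1\Phi s_{1n}\Psi=C^{-1}\Phi s_{n-1}\Psi\, C'\;.
\]
By \eqref{eq:R3}, the difference is
\[
-s_1(C')^{-1}\one_{\beta_1=\beta_n+1}C'=-s_1\one_{\beta_1=\beta_2+1}\;,
\]
which proves \eqref{eq:rel1}.

\textit{Step 4: simplicity.} The operators $\Phi$, $\Psi$ and $z_i$ come from elements of $\Hc$. By Lemma \ref{lem:alcoves}(iii), the $e_A$ are joint eigenvectors of the $z_i$ and $\gamma_i$ with distinct eigenvalues. So every submodule is spanned by some of the $e_A$. If it contains $e_A$, then it contains $e_{A'}$ for every neighbour $A'\subseteq\cO$ of $A$, since the relevant coefficient is non-zero. Hence it is zero or all of $M_\cO$.
\end{proof}

\begin{cor}\label{cor:counter}
Let $W=G(\ell,p,n)$ and let $\bc$ be generic. If $p\geq2$ and $n\geq10$, or if $p\geq3$ and $n\geq7$, then some $P_\lambda(q)$ is not palindromic.
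\end{cor}

\begin{proof}
Take $\cO=\cO_n$ in the first case and $\cO=\cO'_n$ in the second. The ratios in Proposition \ref{prop:chambers} differ from $1$ in these ranges. So the lowest and highest degree pieces of $M_\cO$ have different dimensions.

Restrict $M_\cO$ to $\Hc(W)$ and let $L$ be a minimal non-zero graded submodule. Its translates $\gamma_1^kL$ are minimal graded submodules with the same Poincar\'e series. Their sum is stable under $\Hc(G(\ell,1,n))$, so $M_\cO$ is the direct sum of some of them. Hence the series of $L$ is proportional to that of $M_\cO$ and is not palindromic.

A homogeneous central element of non-zero degree acts nilpotently on $L$, and therefore by zero. So $L$ is a graded simple $\rHc(W)$-module, that is, a shift of some $L(\lambda)$.
\end{proof}

\subsection{Duality for Coxeter groups}\label{sec:duality}

In this subsection $W$ is a finite Coxeter group, not necessarily irreducible, and $\h^W=0$. The assignment
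\[
\tau(x)=x\;,\qquad\tau(y)=y\;,\qquad\tau(w)=\sgn(w)w^{-1}
\]
respects \eqref{eq:H} and defines an anti-involution of $\Hc$. For a finite-dimensional module $L$, let $L^\tau$ be the dual space with the action given by $\tau$. If $L$ is graded, then so is $L^\tau$, and
\begin{equation}\label{eq:dual}
(L^\tau)_i\cong L_{-i}\otimes\sgn
\end{equation}
as $W$-modules.

\begin{lem}\label{lem:tau}
The map $\tau$ is the identity on $Z_{\bc}$. In particular, $L\mapsto L^\tau$ permutes the simple modules over each point of $X_{\bc}$. If $L(\lambda)^\tau\cong L(\lambda)$ as ungraded modules, then $P_\lambda(q)$ is palindromic.
\end{lem}

\begin{proof}
The restriction of $\tau$ to $Z_{\bc}$ is a filtered involution that induces the identity on $\operatorname{gr}Z_{\bc}$. So it has no eigenvalue $-1$ and is the identity. Under the last assumption, the graded simple module $L(\lambda)^\tau$ is a shift of $L(\lambda)$, and we apply \eqref{eq:dual}.
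\end{proof}

\begin{lem}\label{lem:cusp}
Let $\lambda$ belong to a cuspidal family. Then $P_\lambda(q)$ is palindromic and $L(\lambda)^\tau\cong L(\lambda\otimes\sgn)$.
\end{lem}

\begin{proof}
An invariant bilinear form identifies $\h\oplus\h^*$ with $\h\otimes\C^2$. The group $\SL_2(\C)$ then acts on $\Hc$, fixing $W$, and on $X_{\bc}$ by Poisson automorphisms. It is connected, so it fixes each of the finitely many zero-dimensional leaves. For the same reason it fixes the isomorphism class of each of the finitely many simple modules over such a leaf.

The element of $\SL_2(\C)$ that exchanges the two coordinate axes reverses the grading of $\Hc$. So $L(\lambda)$, twisted by this element and given the opposite grading, is a shift of $L(\lambda)$. Thus $P_\lambda(q)$ is palindromic, and the top degree piece of $L(\lambda)$ is again $\lambda$. By \eqref{eq:dual}, the lowest degree piece of $L(\lambda)^\tau$ is $\lambda\otimes\sgn$.
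\end{proof}

\begin{prop}\label{prop:reduce}
Let $\chi\in X_{\bc}$. There are a parabolic subgroup $W_b$, a cuspidal family $\cF$ of $W_b$, and a bijection from the simple modules over $\chi$ to $\cF$ that carries $L\mapsto L^\tau$ to $\mu\mapsto\mu\otimes\sgn$. If $W_b=W$, then $\{\chi\}$ is a leaf.
\end{prop}

\begin{proof}
Let $Y$ be the leaf through $\chi$. We first show that the number of simple modules over a point of $Y$, and the number of those fixed by $\tau$, are constant on $Y$.

The algebra $\Hc$ restricts to a coherent sheaf of algebras $\mathcal A$ on $Y$. Its fibres are all isomorphic, so it is locally free. In each fibre, the kernel of the trace form of the regular representation is the Jacobson radical. This kernel has constant dimension. So the quotient of $\mathcal A$ by the kernel of the trace form is locally free, with semisimple fibres that are all isomorphic.

The centre of this quotient is the kernel of a map of constant rank. It therefore defines a finite \'etale cover $E\to Y$, whose points over a given point of $Y$ are the simple modules there. By Lemma \ref{lem:tau}, $\tau$ induces an automorphism of this cover. Its fixed locus is open and closed in $E$, and $Y$ is connected. This proves the claim.

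These two numbers determine a finite set with an involution up to isomorphism. We may therefore assume that $\chi$ is the point provided by Theorem \ref{thm:bellamy}. The projection $e$ and the operators $g_y$ are given by elements of $\C[\h]$, which $\tau$ fixes. So the action of $y$ on $e(L^\tau)=(eL)^*$ is the transpose of $eye+g_y$.

Hence $e(L^\tau)$ is the dual of $eL$ for the anti-involution of $R_b\otimes\Hc(W_b)$ that is the identity on $R_b$ and $\tau$ on $\Hc(W_b)$. If $eL=\xi\otimes L(\mu)$, then Lemma \ref{lem:cusp} gives $e(L^\tau)\cong\xi\otimes L(\mu\otimes\sgn)$. The last assertion follows from $\dim Y=2\dim\h^{W_b}$.
\end{proof}

\subsection{Families with two characters}

In types $H_4$ and $E_8$ the duality may exchange two simple modules of a non-cuspidal family. We deal with this case by decomposing standard modules.

\begin{prop}\label{prop:two}
Let $W$ be of type $H_4$ or $E_8$ and let $\bc\neq0$. Let $\{\lambda_1,\lambda_2\}$ be a family with two elements such that $L(\lambda_1)^\tau\cong L(\lambda_2)$. Then $P_{\lambda_1}(q)$ and $P_{\lambda_2}(q)$ are palindromic.
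\end{prop}

\begin{proof}
Since $e_W\Hc e_W\cong Z_{\bc}$, exactly one simple module over a given point of $X_{\bc}$ contains the trivial representation, and it contains it once. Say this module is $L(\lambda_1)$. By \eqref{eq:dual}, the sign representation occurs once in $L(\lambda_2)$ and not at all in $L(\lambda_1)$.

Shift $L(\lambda_1)$ so that its trivial representation lies in degree $0$, and let $R(q)$ be the Poincar\'e series of the shifted module. Its dual has series $R(q^{-1})$ and contains the sign representation in degree $0$.

Let $\lambda\in\{\lambda_1,\lambda_2\}$. The graded composition multiplicities of these two modules in $M(\lambda)$ equal the graded multiplicities of the trivial and the sign representation in $\C[\h]_W\otimes\lambda$. These are $f_\lambda(q)$ and $q^Nf_\lambda(q^{-1})$. With \eqref{eq:iota} we obtain
\begin{equation}\label{eq:key}
\dim\lambda\cdot P_W(q)=f_\lambda(q)R(q)+f_{\iota\lambda}(q)R'(q)\;,\qquad R'(q):=q^{\omega(\lambda)}R(q^{-1})\;.
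\end{equation}
Since $\omega$ is constant on families, $R'$ is the same for both choices of $\lambda$.

The module $L(\lambda_1)$ occurs in $M(\lambda_1)$ without a shift, and in $M(\lambda_2)$ only with positive shifts. Therefore $b_{\lambda_1}<b_{\lambda_2}$. If $\iota$ fixed both characters, \eqref{eq:key} would make $f_{\lambda_1}$ and $f_{\lambda_2}$ proportional, which is impossible.

So $\iota$ moves one of them, and $\omega=\pm15$ on the family by (T2). By \eqref{eq:parity}, $\iota$ moves both, and (T2) now gives $\lambda_2=\iota\lambda_1$. The two instances of \eqref{eq:key} have the same left-hand side, so
\[
(f_{\lambda_1}-f_{\lambda_2})(R-R')=0\;.
\]
As $f_{\lambda_1}\neq f_{\lambda_2}$, we conclude that $R=R'$. Thus $P_{\lambda_1}(q)$ is palindromic, and so is its reverse $P_{\lambda_2}(q)$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $\bc$ be generic.
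\begin{enumerate}[label=(\roman*)]
\item For an irreducible finite Coxeter group $W$, all $P_\lambda(q)$ are palindromic if and only if $W$ is not of type $D_n$ with $n\geq10$.
\item For $W=G(\ell,p,n)$ with $n\geq10$, all $P_\lambda(q)$ are palindromic if and only if $p=1$. If $p\geq3$, a non-palindromic series exists for every $n\geq7$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (ii) follows from \eqref{eq:wreath} and Corollary \ref{cor:counter}. Since $G(2,2,n)$ is the Weyl group of type $D_n$, this also gives the exceptions in (i).

Let $W$ be any other irreducible finite Coxeter group and let $\lambda\in\Irr(W)$. Apply Proposition \ref{prop:reduce} to the point under $L(\lambda)$. If $W_b=W$, we are done by Lemma \ref{lem:cusp}.

Otherwise $W_b$ is a proper parabolic subgroup. Leaves of a product are products of leaves, so each irreducible factor of $W_b$ has a cuspidal family. By Section \ref{sec:leaves}, no factor is of type $A$ or $B$, and a factor of type $D_m$ requires $m$ to be a square. Here $m\leq 8$, and a connected Coxeter diagram of finite type has no subdiagram with two components that are not of type $A$. Hence $W_b$ is trivial or of type
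\[
I_2(5)\;,\quad D_4\;,\quad E_6\;,\quad H_3\quad\text{or}\quad E_7\;.
\]

If $W_b$ is trivial, the family of $\lambda$ is a singleton, and Lemma \ref{lem:tau} applies. In the other cases, the family $\cF$ is stable under tensoring with $\sgn$, by Lemmas \ref{lem:tau} and \ref{lem:cusp}. Since $\omega$ is constant on $\cF$ and changes sign under this operation, it vanishes on $\cF$.

In types $I_2(5)$, $D_4$ and $E_6$, fact (T3) shows that tensoring with $\sgn$ fixes every element of $\cF$. Hence $L(\lambda)^\tau\cong L(\lambda)$, and $P_\lambda(q)$ is palindromic by Lemma \ref{lem:tau}.

In types $H_3$ and $E_7$ the number of reflections is odd. By \eqref{eq:parity} and (T1), the family $\cF$ has at most two elements, and so does the family of $\lambda$. The group $W$ is now of type $H_4$ or $E_8$. If $\tau$ fixes $L(\lambda)$ we use Lemma \ref{lem:tau}, and otherwise we use Proposition \ref{prop:two}.
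\end{proof}

\subsection{Type $D_{10}$ example}

Let $\ell=p=2$, so that $d=1$, and consider the chamber $\cO_{10}$. By the proof of Proposition \ref{prop:chambers} and by \eqref{eq:young}, the lowest and highest degree pieces of $M_{\cO_{10}}$ are the representations of $G(2,1,10)$ labelled by
\[
((4,3),(1,1,1))\qquad\text{and}\qquad((3,3),(1,1,1,1))\;,
\]
of dimensions $1680$ and $1050$. The first stays irreducible in type $D_{10}$. So $M_{\cO_{10}}$ restricts to a shift of $L(\lambda)$ for $\lambda=((4,3),(1,1,1))$.

The integer parts of an alcove are determined by the three numbers
\[
i=m(u_2)+m(r_2)\;,\qquad j=m(v_2)+m(r_{-2})-2\;,\qquad k=m(r_3)-m(r_2)\;,
\]
each of which lies in $\{0,1,2\}$. The degree exceeds its minimum by $i+j+k$ if $i<2$, and by $i+j+k+1$ if $i=2$. Counting the compatible orderings gives the following numbers of alcoves.
\[
\begin{array}{c||r|r|r}
(i,j)&k=0&k=1&k=2\\ \hline\hline
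(0,0)&1680&4200&2520\\
(0,1)&1890&5040&3150\\
(0,2)&420&1260&840\\ \hline
(1,0)&1890&6300&4410\\
(1,1)&3360&11760&8400\\
(1,2)&1260&5040&3780\\ \hline
(2,0)&2100&2520&420\\
(2,1)&5040&6300&1260\\
(2,2)&3150&4200&1050
\end{array}
\]
Collecting degrees, we find that $L(\lambda)$ has dimension $93240$ and
\[
P_\lambda(q)=210\,(8+38q+84q^2+114q^3+104q^4+65q^5+26q^6+5q^7)\;.
\]

For comparison, the chamber $\cO_9$, which lacks the box $r_3$, gives the series
\[
420+1134q+1554q^2+1134q^3+420q^4
\]
in type $D_9$. It is palindromic, as Theorem \ref{thm:main} requires.

\end{document}
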